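\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\SGr}{\mathrm{SGr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}

\title{Prime Fano fourfolds in arbitrary rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to deformation, the Fano fourfolds of Picard rank $1$ and index $1$ that are zero loci of arbitrary homogeneous vector bundles on arbitrary rational homogeneous varieties, provided that their anticanonical class extends to an ample class of the ambient space. This condition is automatic on Grassmannians of any Dynkin type, and it cannot be removed in general. The resulting families are those which K\"uchle and Frassineti obtained from completely reducible bundles on Grassmannians.
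\end{abstract}
\maketitle

\section{Introduction}
A Fano manifold is \emph{prime} if its Picard rank is $1$. Prime Fano manifolds are classified in dimension at most three, and in dimension four when the index is at least $2$. The first open case is that of fourfolds $Y$ with $\mathrm{Pic}(Y)=\mathbb Z K_Y$; see \cite{Wa} for a list of examples.

Mukai's description of prime Fano threefolds \cite{Mu} suggests looking for such fourfolds among zero loci of homogeneous vector bundles. K\"uchle \cite{Kuc} listed those defined by completely reducible bundles on ordinary Grassmannians. Using Benedetti's tables \cite{Be}, Frassineti \cite[Theorem 1.1]{Fr} did the same for the other Dynkin types, and found three further families. Both classifications assume that the ambient space has Picard rank $1$ and that the bundle is completely reducible. So do the related ones in \cite{Be,IMOU}.

Here we remove both assumptions.

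\begin{thm}\label{main}
Let $X=G/P$, with $G$ semisimple and simply connected and $P$ any parabolic subgroup. Let $E$ be any homogeneous vector bundle on $X$, and let $Y$ be a connected component of the zero locus of a general section of $E$. Suppose that $Y$ is a prime Fano fourfold of index $1$ and that
\begin{equation}\tag{A}\label{A}
-K_Y\text{ is the restriction of an ample line bundle on }X.
\end{equation}
Then $Y$ is deformation equivalent to one of the fourfolds of Table~\ref{list}.

Condition \eqref{A} always holds if $X$ has Picard rank $1$. Without \eqref{A} the conclusion is false, even for completely reducible bundles on products of projective spaces.
\end{thm}

Conversely, all entries of Table~\ref{list} are prime of index $1$, by \cite{Kuc,Fr}.

\begin{rmk}
By adjunction, \eqref{A} holds whenever $E$ is globally generated and $-K_X-c_1(E)$ is ample. Thus no search among such pairs can produce a new prime family of index $1$. This bears on the search over products of generalized flag manifolds announced in \cite[Section 6]{Fr}. It also follows that the Pfaffian fourfold of volume $14$ in $\PP^7$ (see \cite{Wa}) has no description satisfying \eqref{A}.
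\end{rmk}

\begin{rmk}
The entries (b3) and (b7) are deformation equivalent \cite{Ma}, and (ox5) and (sb4) are placed in one family in \cite{Fr}. With these identifications the table has $21$ families. Our proof uses neither identification, nor the completeness of the earlier lists, and it needs no computer.
\end{rmk}

\subsection*{A remark on the notation}
We work over $\C$, number nodes as in Bourbaki, and identify $P$-modules with homogeneous bundles. The irreducible bundle of highest weight $\lambda$ is $E_\lambda$; it is globally generated exactly when $\lambda$ is dominant. We write $\cU,\cQ,\cS$ for the tautological, quotient and spinor bundles, and $\cR=\cU^\perp/\cU$. The subscript in $\wedge^p_0$ and $\Sym^2_0$ denotes the traceless part.

\section{Outline of the proof}
Condition \eqref{A} forces $Y$ into a homogeneous subvariety of Picard rank $1$, on which it need not have the expected codimension. We therefore allow such excess zero loci from the start. In this section we degenerate $E$ to a sum of quotients of irreducible $G$-modules, and we bound the size of these quotients. Section~\ref{red} gives two criteria for replacing $X$ by a smaller homogeneous variety. The cases in which neither applies are classified in Sections~\ref{class} and~\ref{exc}. The theorem is deduced in Section~\ref{end}.

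\subsection{Models}
Let $X=G/P$ be arbitrary, with base point $o$. A \emph{model} consists of a $G$-module $V$ and a $P$-submodule $K\subset V$. Put $E=V/K$, and let $Z(v)$ be the zero scheme of the section of $E$ given by $v\in V$. The variety $Y$ defined by the model is the component of $Z(v)$ through $o$, for $v$ \emph{general in $K$}.

Such a $Z(v)$ is a general fibre of Kempf's collapsing $G\times_PK\to W:=G\cdot K$ \cite{Ke1}. So it is smooth, of codimension
\[
e(E):=\dim W-\dim K\le\rk E .
\]
Equality means that $W=V$, that is, $Z(v)$ is the zero locus of a general section. In all cases the quotient of $E_{|Y}$ by the normal bundle is the trivial bundle with fibre $V/T_vW$. Hence
\[
-K_Y=(-K_X-c_1(E))_{|Y}.
\]
The Chern classes of $E$ are the push-forwards of the powers of the hyperplane class of $\PP(W)$ along $G\times_P\PP(K)\to X$. Therefore
\begin{equation}\label{chern}
e(E)=\max\{j: c_j(E)\neq0\}.
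\end{equation}
Also $e(E_1)\le e(E_1\oplus E_2)\le e(E_1)+e(E_2)$.

\begin{lemma}\label{deform}
The following operations preserve $c_1(E)$ and the deformation class of $Y$:
\begin{enumerate}
\item[(a)] replacing $V$ by $H^0(E)$;
\item[(b)] if $V=\bigoplus V_i$, replacing $K$ by its limit $\bigoplus K_i$, $K_i\subset V_i$, under a generic one-parameter group rescaling the $V_i$;
\item[(c)] replacing $E$ by the sum of its composition factors, if they are all globally generated;
\item[(d)] replacing $K$ by a submodule $K'\supset K$ with $K'/K\simeq\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a proper morphism from a smooth irreducible variety, whose general nonempty fibre has dimension $d$. It has constant rank near any smooth $d$-dimensional connected component of a fibre. So these components form one connected smooth family.

By \eqref{chern}, $d$ depends only on the Chern classes of $E$. Applying the observation to the collapsing for $H^0(E)$ gives (a). Applying it to the family of collapsings over $\mathbb A^1$ gives (b). In (c) the factors have no $H^1$, by Bott's theorem. Thus $H^0(E)$ is the sum of their spaces of sections, and (a) and (b) apply.

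For (d), let $\varphi:K'\to\C$ be the quotient map. The graph of $\varphi$ in $V\oplus\C$ is a model whose quotient bundle is $E$. It defines the same varieties as $K'$, because $\varphi(v)$ is a constant function on each of the latter. Now use (a).
\end{proof}

\subsection{Levels}
Suppose that $G$ is simple and $P$ is maximal. Let $N=\dim X$ and let $\iota$ be the index of $X$. The marked node defines a grading $\g=\bigoplus\g_j$ with $\mathfrak p=\g_{\le0}$, and a rational grading of every $P$-module. We call the degree in this grading the \emph{level}. Let $L$ be the Levi factor, $L'$ its derived group, and $q$ the level of $\cO(1)$. The composition factors of a $P$-module $A$ are its \emph{pieces}, and
\[
q\,c_1(A)=\sum_j j\rk A_j .
\]

A bundle $A=V/K$ is \emph{cyclic} if $V$ is irreducible and $0\neq K\neq V$. Then $c_1(A)>0$, and the top level of $A$ is $E_\lambda$, where $\lambda$ is the highest weight of $V$. Below the top we have $A_{j-1}=\g_{-1}A_j$, so the levels of $A$ form an unbroken string. If $\mu$ is a weight of $A$ and $\beta$ is a positive root with $(\mu,\beta)<0$, then $\mu+\beta$ is a weight of $A$.

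The bundle $K^\vee$ is also cyclic, with the same $c_1$. The \emph{small side} is whichever of $V/K$ and $K^\vee$ has the smaller rank (either one, in case of a tie).

\begin{lemma}\label{eigen}
Let $A$ be a cyclic bundle of rank $r$, and let $D=\dim V$. Then
\begin{equation}\label{ineq}
r\Big(1-\frac rD\Big)\le\frac{N\,c_1(A)}{\iota}.
\end{equation}
If $c_1(A)<\iota$, the small side has rank $<2N$. If moreover $D>N\iota$, it has rank $<N$.
\end{lemma}
This is an instance of the eigenvalue estimate of \cite{BLY,AGL}, which was applied to homogeneous bundles in \cite{BG}. We use it to bound the rank rather than the eigenvalue.
\begin{proof}
Give $X$ the metric with $\mathrm{Ric}\,\omega=\omega$ invariant under a maximal compact subgroup, and give $V$ an invariant Hermitian form. By Lichnerowicz's theorem \cite{Ba}, $\int|\bar\partial f|^2\ge\int|f|^2$ whenever $\int f=0$.

Let $p(x)$ be the orthogonal projector onto $K_x$. By Schur's lemma its mean is the scalar $\bar p=1-r/D$, so $|p-\bar p|^2=r(1-r/D)$. The function $|\bar\partial p|^2$ is the $\omega$-trace of the curvature of $\det A$, which is the constant $Nc_1(A)/\iota$. This proves \eqref{ineq}. The rest follows because $r(1-r/D)$ is increasing and at least $r/2$ for $r\le D/2$.
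\end{proof}

\section{Reduction to smaller homogeneous varieties}\label{red}

\begin{lemma}\label{fibre}
Suppose that a model on $X$ defines a prime Fano fourfold $Y$ of index $1$ satisfying \eqref{A}. Then $Y$ is defined by a model on a homogeneous subvariety of Picard rank $1$.
\end{lemma}
\begin{proof}
Let $H_i$ be the fundamental line bundles of $X$. Write $-K_Y=\sum a_iH_{i|Y}$ with $a_i\ge1$, and $H_{i|Y}=-b_iK_Y$ with integers $b_i\ge0$. Then $\sum a_ib_i=1$, so exactly one $b_i$ is nonzero. The remaining $H_j$ define a contraction whose fibre through $o$ has Picard rank $1$ and contains $Y$. Restrict the model to this fibre.
\end{proof}

Fix such a $Y$. Among all models in Picard rank $1$ of Fano fourfolds deformation equivalent to $Y$, choose one with $N$ minimal, and call its fourfold $Y$ again. By Lemma~\ref{fibre}, $Y$ has no model on a proper homogeneous subvariety of $X$. We have
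\begin{equation}\label{num}
-K_Y=\cO_Y(1),\qquad c_1(E)=\iota-1,\qquad \rk E\ge e(E)=N-4 .
\end{equation}
By Lemma~\ref{deform}, after discarding trivial summands, we may assume:
\begin{equation}\label{normal}
\parbox{0.82\textwidth}{$E=\bigoplus E_i$ with $E_i=V_i/K_i$ cyclic, and every $E_i$ whose pieces are all globally generated is irreducible.}
\end{equation}
Let $T_i$ be the top level of $K_i$, and let $T=\bigoplus T_i$, a quotient of $K$. A polynomial on $T$ which is homogeneous of degree $d_i$ on each $T_i$ has \emph{level} $\sum d_i\lev T_i$.

Our first criterion is a slice argument in the manner of Luna \cite{Lu}. It is closely related to several of the identifications in \cite{FM}.

\begin{proposition}\label{inv}
There is no nonconstant $L'$-invariant of level $\le0$ on $T$. In particular, $T$ contains no nonzero vector of weight zero.
\end{proposition}
\begin{proof}
An invariant of level $aq$ gives a nonzero section of $\cO_Y(a)$, so $a\ge0$. If $a=0$, it is $L$-invariant. Then $T$ contains a vector $v_0\ne0$ of minimal norm in its $L$-orbit. Each component of $v_0$ lies in a single level of $V_i$, so $v_0$ is also orthogonal to $\g_jv_0$ for $j\neq0$. By \cite{KN}, $v_0$ is minimal in its $G$-orbit, and its connected stabilizer $H$ is reductive and self-adjoint.

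Shift the grading of each $V_i$ so that $T_i$ has level $0$. Then $\mathfrak h$, $\mathfrak m=\mathfrak h^\perp$ and $S=(\g v_0)^\perp$ are graded $H$-modules, and $v_0\in S$. The orbit $Z=H\cdot o$ is projective, with tangent space $\mathfrak h_{>0}$. It is not $X$, since only the top level of $V_i$ is killed by $\g_1$.

From $\mathfrak pv_0\subset K\subset V_{\le0}$ we get
\[
K=\mathfrak m_{\le0}v_0\oplus(K\cap S),\qquad V/K=\mathfrak m_{>0}v_0\oplus S/(K\cap S).
\]
Thus $P\cdot(K\cap S)$ is dense in $K$, and we may take $v$ general in $K\cap S$.

The space $T_oY$ is the kernel of $\g_{>0}\to V/K$, $\eta\mapsto\eta v$. This map sends $\mathfrak h_{>0}$ to the second summand. Its component $\mathfrak m_{>0}\to\mathfrak m_{>0}v_0$ is bijective for $v=v_0$, hence for general $v$. So $T_oY\subset\mathfrak h_{>0}$. The model $(S,K\cap S)$ on $Z$ therefore defines a smooth subvariety of $Y$ with the same tangent space at $o$. This subvariety is $Y$, contradicting minimality.

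Finally, a vector of weight zero has a closed $L$-orbit, so an invariant separates it from $0$.
\end{proof}

Let $A\neq0$ be an $L$-submodule of $T$ lying in one negative level $-b$. A \emph{linear flag} for $A$ is a proper parabolic subgroup $Q\subset L$, together with a $Q$-stable subspace $A'$ such that $L\times_QA'\to A$ is birational. By Proposition~\ref{inv}, every vector of $A$ is $L'$-unstable. So Kempf's optimal parabolic of a general vector gives a linear flag \cite{Ke2,He}. For each node $i$ defining $Q$, the induced rational map $A\dashrightarrow\PP(E_{\omega_i}^\vee)$ is given by coprime polynomials of some degree $d_i$.

\begin{proposition}\label{flag}
Every linear flag has a node $i$ with $d_ib=\lev\omega_i-cq$ for an integer $c\ge1$.
\end{proposition}
\begin{proof}
As $L'$ has no characters, the polynomials define $L$-equivariant maps $A\to E_{\omega_i}^\vee(c_i)$, with $c_i\in\mathbb Z$ and $d_ib=\lev\omega_i-c_iq$. Suppose that all $c_i\le0$. Let $K'\subset K$ be the preimage of $A'$ under a projection $K\to A$. We may take $v$ general in $K'$.

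On $Y$, the vector $v$ gives a section of $A$, and hence nonzero sections of the bundles $E_{\omega_i}^\vee(c_i)\subset V_{\omega_i}^\vee\otimes\cO(c_i)$. So $c_i=0$ and these sections are constant. Thus every point of $Y$ is incident to one fixed flag of $G$, whose type $I$ is the set of nodes of $Q$. In other words $Y\subset Z:=P_I\cdot o$. This is a proper subvariety, homogeneous under the Levi factor of $P_I$.

At a general $y\in Y$ the fixed flag is the one attached to $v$, so $v\in K'_y$. Hence the model $(V,K')$ on $Z$ defines $Y$, a contradiction.
\end{proof}

\begin{lemma}\label{negative}
Suppose that $T$ has a piece $A$ of negative level. Then either $X=\OGr(k,2k+1)$ and $A^\vee=\cU(1)$, or $X$ is one of
\[
E_6/P_3,\quad E_7/P_3,\quad E_8/P_3,\quad E_7/P_5,\quad E_8/P_5,\quad F_4/P_3 .
\]
\end{lemma}
\begin{proof}
Proposition~\ref{flag} requires a fundamental weight of level $>q$. There is none on $\Gr(k,n)$, on $\SGr(k,n)$, on $\OGr(k,n)$ with $n-2k\ge3$, on $E_r/P_4$, on $F_4/P_2$ or on $G_2/P_2$. For $G_2/P_1$ we may use $\mathrm{Spin}_7$ instead, since $Y$ is a divisor.

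In the remaining unlisted cases, $L'$ is simple or of type $D_5A_1$, $D_5A_2$ or $E_6A_1$. For these groups, an irreducible module without nonconstant invariants involves only one simple factor \cite{SK}. Up to duality it is the natural module of $\mathrm{SL}_n$ or $\mathrm{Sp}_n$, or $\wedge^2\C^{2p+1}$, or a half-spin module of $\mathrm{Spin}_{10}$. Each has a linear flag consisting of a line or hyperplane in the natural module.

The corresponding node has level $\le q$, except for $\omega_{k-1}$ on $\OGr(k,2k+1)$. There we need $db=(k-2)/2$ with $2b\in\mathbb Z$. For $\wedge^2\C^k$ with $k\ge5$ we have $d=(k-1)/2$, which does not divide $k-2$. So $d=1$ and $A^\vee=\cU(1)$.
\end{proof}

\section{The classification in classical types}\label{class}
We keep the minimal model of Section~\ref{red}. We use the following facts about general zero loci.
\begin{itemize}
\item The zero locus of $\cR(1)$ in $\SGr(2,6)$ is $G_2/P_2$. The bundles $\cU^\vee\oplus\cR(1)\oplus\cO(1)$ on $\SGr(2,8)$ and $\cU^\vee\oplus\cR(1)\oplus\wedge^2\cU^\vee$ on $\SGr(3,8)$ give (b11) and (c5) \cite[Proposition 3.4, Lemmas 4.2 and 4.3]{Fr}.
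\item The zero locus of $\cU(1)$ in $\OGr(5,10)_+$ is the quadric $Q^5$. That of $\wedge^2\cU^\vee$ in $\OGr(k,2k+1)$ is $(\PP^1)^k$ \cite{FM}.
\item The following fourfolds have Picard rank $>1$ \cite{Kuc,Kuz}: (b4), given by $\Sym^2\cU^\vee\oplus\cO(2)$ on $\Gr(2,6)$; (b9), given by $(\Sym^2\cU^\vee)^{\oplus2}$ on $\Gr(2,7)$; and (c7), given by $\wedge^3\cQ\oplus\cO(1)$ on $\Gr(3,8)$.
\end{itemize}
A hypersurface of index $1$ in $\PP^5$, $Q^5$, $G_2/P_2$ or a smooth hyperplane section of $\Gr(2,5)$ is in Table~\ref{list}. So we assume $N\ge6$.

By Weyl's dimension formula, a nontrivial irreducible module with $D\le N\iota$ is:
\begin{itemize}
\item on $\Gr(k,n)$, the adjoint module or an exterior or symmetric power of $\C^n$ or its dual;
\item on $\SGr(k,2k)$, the adjoint module or a fundamental one;
\item on $\OGr(k,n)$ with $k\ge2$, up to triality, one of $\C^n$, $\wedge^2\C^n$, $\Sym^2_0\C^n$ or a (half-)spin module; or $\wedge^3\C^7$ on $\OGr(3,7)$.
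\end{itemize}
Indeed, the other modules have dimension at least $n(n^2-1)/3$, $\binom{2k+2}3$ and $\binom n3$ respectively. These numbers exceed $N\iota$, except for $35<36$ on $\OGr(3,7)$.

\begin{lemma}\label{herm}
Let $X$ be $\Gr(k,n)$, $\SGr(k,2k)$, or $\OGr(k,2k)_+$ with $k\ge5$. Then every $E_i$ is irreducible of level $\ge1$, and $\rk E<N$.
\end{lemma}
\begin{proof}
Here $q\iota=N$, so a bundle with levels $\ge1$ and $c_1<\iota$ has rank $<N$. By Lemma~\ref{negative}, $\lev T_i\ge0$.

Cyclic quotients of $\g$ have $c_1=\iota$ and do not occur. The other modules with $D\le N\iota$ have irreducible levels, so for them $E_i$ has levels $\ge1$. Together with Lemma~\ref{eigen}, this shows that one of $E_i$ and $K_i^\vee$, say $A$, has rank $<N$.

We claim that the pieces of $A$ are globally generated and nontrivial. This is clear if $A$ is irreducible. Otherwise, take two pieces linked by $\g_{-1}$.

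On $\Gr(k,k+l)$, one of the two has an $\mathrm{SL}_k$-factor of dimension $\ge k$, and one has an $\mathrm{SL}_l$-factor of dimension $\ge l$. Since $\rk A<kl$, the pair is $(\cQ(a),\cU(a))$ or $(\cU^\vee(a),\cQ^\vee(a))$. A third piece would require $\min(k,l)=2$ and $\rk A\ge kl$.

On the other two varieties, pieces of rank $<N$ are twists of exterior powers of $\cU$; on the spinor variety they are twists of $\cO$, $\cU$ or $\cU^\vee$. Pieri's rule leaves only the pair $(\cU^\vee(a),\cU(a))$.

In all cases $a\ge1$, since $A$ is cyclic. This proves the claim. As $K_i^\vee$ has a piece of level $\le0$, we get $A=E_i$. It is irreducible by \eqref{normal}, and its level is $\lev T_i+1\ge1$.
\end{proof}

\begin{lemma}
If $X=\Gr(k,k+l)$, then $Y$ is in Table~\ref{list}.
\end{lemma}
\begin{proof}
As in \cite{Kuc}, we compare $c_1(E)=k+l-1$ with $\rk E\ge kl-4$. Assume $k\le l$. By Lemma~\ref{herm}, each summand is a Schur functor of $\cU^\vee$ or of $\cQ$, with slope $c_1/\rk\ge1/k+1/l$. If $k=1$, all summands are line bundles.

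Let $k=l\ge3$. A summand of slope $2/k$ has for $T_i$ a space of square matrices in level $0$, which Proposition~\ref{inv} forbids. So $k^2-4\le k(2k-1)/3$. This forces $k=3$ and gives (c1).

Let $2\le k<l$. A summand $\Sigma^\lambda\cQ$ has $|\lambda|\ge3$ and $c_1=|\lambda|\rk/l\le2l-2$. If its rank is $l$, it is $\cQ(1)$, or $\wedge^{l-1}\cQ$ with $l\ge4$. A larger rank is at least $\binom l2$. This leaves $\wedge^3\cQ$ with $l=5$, $k\ge3$, and $\wedge^3\cQ,\wedge^4\cQ$ with $(k,l)=(5,6)$. For $(k,l)=(3,5)$, the summand $\wedge^3\cQ$ leads to (c7), which is not prime.

If $k\ge3$, all remaining slopes are $\ge2/k$. Hence $k(l-k+1)\le8$, and $(k,l)$ is $(4,5)$ or $(3,4)$. The summand $\Sym^2\cU^\vee$ cannot occur, as the Pl\"ucker class is divisible by $2$ on $\OGr(k,2k+1)$. For $(4,5)$ all slopes equal $1/2$, so $E$ is a sum of copies of $\wedge^2\cU^\vee$; but $3\nmid8$.

For $(3,4)$, the numbers $3c_1-2\rk$ of the summands add up to at most $2$. This number is $0$ for $\wedge^2\cU^\vee$, is $1$ for $\cO(1)$ and $\wedge^3\cQ$, and is larger than $2$ otherwise. We obtain (c3), (c5), (c6), and $(\wedge^2\cU^\vee)^{\oplus3}$. The last defines a threefold \cite{Mu}.

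If $k=2$, the numbers $c_1-\rk$ add up to at most $5-l$. This number is $-1$ for $\wedge^{l-1}\cQ$, which occurs at most once. It is $0$ for $\cO(1)$ and $\Sym^2\cU^\vee$, is $1$ for $\cO(2)$, $\cU^\vee(1)$ and $\cQ(1)$, and is larger otherwise. So $l\le6$. The solutions of rank $N-4$ are (b1)--(b11). In the solutions of larger rank, all summands but at most one are ample, and that one has nonzero top Chern class. Then $e(E)=\rk E$, contradicting \eqref{num}.
\end{proof}

\begin{lemma}\label{spinor}
If $X=\SGr(k,2k)$, or $X=\OGr(k,2k)_+$ with $k\ge5$, then $Y$ is in Table~\ref{list}.
\end{lemma}
\begin{proof}
In the first case $c_1(E)=k\ge3$. The summands are line bundles, $\wedge^2\cU^\vee$ or $\wedge^{k-1}\cU^\vee$. For $\wedge^2\cU^\vee$, the module $T_i$ has a zero weight, so this summand is excluded. Hence $\binom{k+1}2-4\le\rk E\le k+1$. So $k=3$, and we get (c2).

In the second case $c_1(E)=2k-3$. The only summand of slope $<1$ is $\cU(1)$. It has rank $k$ and $c_1=k-2$, so it occurs at most twice. Hence $\binom k2-4\le2k+1$, and $k\le6$. For $k=6$ the summand $\cU(1)$ must occur, but its $T_i=\wedge^3\C^6$ has level $0$ and a quartic invariant. For $k=5$, either $\cU(1)$ occurs and $Y\subset Q^5$, or we get (oz4).
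\end{proof}

On the remaining isotropic Grassmannians put $m=n-2k$. A piece is the tensor product of a $\mathfrak{gl}_k$-module and a module for $\mathrm{Sp}_m$ or $\mathrm{Spin}_m$. We call the latter its \emph{inner factor}. We use coordinates $\varepsilon_1,\dots,\varepsilon_k$ and $e_1,e_2,\dots$ for the two factors, so that the level is the sum of the $\varepsilon$-coordinates.

An irreducible $\mathrm{GL}_k$-module of level $\pm j$, with $0\le j\le k$, has dimension at least $\binom kj$. A nontrivial one of level $0$ has dimension at least $k^2-1$. If one of two pieces linked by $\g_{-1}=\cU\otimes\cR$ has trivial inner factor, the other has inner factor $\cR$.

\begin{lemma}\label{quadric}
If $k=1$, then $E$ is a sum of line bundles, so $Y$ is a complete intersection.
\end{lemma}
\begin{proof}
Let $A$ be the small side of $E_i$. It suffices to show that $A$ is a line bundle, for then $A=E_i$ by Lemma~\ref{negative}. This is clear for the natural module, so assume that $V_i$ is another one. We have $m\ge6$.

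On the quadric, $\rk A<2m$ and $c_1(A)<m$. A piece with half-integral weights has rank $\ge2m/3$, so there are at most two such pieces. A spin module would have $\lev T_i<0$. Any other half-integral module has top level $\ge3/2$, which gives $c_1(A)\ge m$. For integral weights, at most one piece has a nontrivial inner factor, and its rank is $\ge m$. Its level is $\ge1$ and no level is negative, so again $c_1(A)\ge m$. Hence there is no such piece.

On $\SGr(1,m+2)$ we have $\rk A\le2m+1$ and $c_1(A)\le m+1$. The pieces are alternately twists of $\cO$ and of $\cR$. Two twists of $\cR$ would make $c_1(A)$ a multiple of $2m+1$. If there is one, the pieces are $\cR(1)$ and possibly $\cO$. Then $A\ne K_i^\vee$, by Lemma~\ref{negative} and Proposition~\ref{inv}. Also $A\neq E_i$, since $c_m(\cR(1))\ne0$ would give $e(E)\ge N-1$.
\end{proof}

\begin{lemma}
If $X=\OGr(k,2k+1)$ with $k\ge3$, then $Y$ is in Table~\ref{list}.
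\end{lemma}
\begin{proof}
Here $N=\binom{k+1}2$ and $c_1(E)=2k-1$. We list the possible summands.

Suppose that $V_i$ is the spin module. Its quotient with $p+1$ levels has $c_1=\binom{k-1}p$. For $p\le1$ this quotient is homogeneous under $\mathrm{Spin}_{2k+2}$. If $\lev T_i<0$, then $K_i^\vee$ is the quotient with $p=1$, by Lemma~\ref{negative}. If $\lev T_i\ge0$, then $E_i$ has $p\le k/2-1$, so $p\le1$ or $(k,p)=(6,2)$. In the last case $T_i=\wedge^3\C^6$ has level $0$, which is excluded. So $E_i$ is $\mathrm{Spin}_{2k+2}$-homogeneous.

Suppose that $V_i$ is $\C^n$, $\wedge^2\C^n$ or $\Sym^2_0\C^n$. Every piece of level $0$ has a zero weight, so $\lev T_i>0$. As $c_1(\Sym^2\cU^\vee)=2k+2$, this leaves $E_i=\wedge^2\cU^\vee$.

For any other $V_i$, the small side has rank $<N$. (For $\wedge^3\C^7$, inequality \eqref{ineq} gives rank $\le6$, and the possible ranks are $1,4,7,\dots$.) Its pieces are twists of exterior powers of $\cU$. If there are several, they form a segment of $\cU^\vee(a),\cO(a),\cU(a)$ with $a\ge1$. Among these only $\cU(1)$ is not globally generated. It occurs only for the spin module or when $c_1=2k+1$. So the small side is $E_i$ and is irreducible. It is a line bundle, $\cU^\vee(1)$ or $\wedge^{k-1}\cU^\vee$.

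If $E$ is $\mathrm{Spin}_{2k+2}$-homogeneous, apply Lemma~\ref{spinor} or~\ref{quadric}. Otherwise one summand is $\wedge^2\cU^\vee$, $\wedge^{k-1}\cU^\vee$ or $\cU^\vee(1)$, with $c_1=2k-2$, $2k-2$ or $k+2$. The others are then line bundles. In the first case $Y$ is an ample divisor in $(\PP^1)^5$, so it is not prime. In the other two, $\rk E<N-4$ when $k\ge4$. When $k=3$, the second case is the first, and $\cU^\vee(1)$ is ample of rank $>N-4$.
\end{proof}

It remains to treat $k\ge2$, with $m\ge3$ in the orthogonal case and $m\ge2$ in the symplectic case. Then $q=k$, $N=km+k(k\mp1)/2$ and $\iota=m+k\mp1$, with the upper sign in the orthogonal case. Put $\delta(A)=\sum_j(2-j)\rk A_j$. By \eqref{num},
\begin{equation}\label{delta}
\delta(E)\ge km+k-8 .
\end{equation}

\begin{lemma}
If $X=\OGr(k,n)$ with $k\ge2$ and $m\ge3$, then $Y$ is in Table~\ref{list}.
\end{lemma}
\begin{proof}
Suppose that $E_i$ has a piece of level $<2$. Since $\lev T_i\ge0$, so does the small side $A$. We first show that $V_i$ is a (half-)spin module. For $\C^n$, $\wedge^2\C^n$ and $\Sym^2_0\C^n$, the level $1$ is irreducible, so $T_i$ would have level $0$ and a zero weight. For the other non-spin modules we have $\rk A<N$.

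Suppose that the weights are integral. Then $A_1$ and $A_2$ are nonzero. If a piece of $A_1$ has an inner factor of dimension $\ge m$, then $\rk A\ge km+\binom k2=N$. A smaller nontrivial inner factor exists only for $m=4$, with dimension $3$. The inner factors in $A_2$ then have dimension $\ge4$, and $\rk A\ge3k+4\binom k2\ge N$.

So the inner factors of $A_1$ are trivial, and $\rk A\ge k+m\binom k2$. This is $\ge N$ for $k\ge3$. For $k=2$, either $A_0\neq0$ and $\rk A\ge2m+2>N$, or $c_1(A)\ge m+1=\iota$. All these cases are impossible.

Suppose that the weights are half-integral. All inner factors have dimension at least $s=\rk\cS\ge\max(2,m/2)$, and the top level is $\ge k/2+1$. If no level is negative, the levels $k/2$ and $k/2+1$ give $c_1(A)\ge s(k+3)/2\ge\iota$. Otherwise $\rk A\ge s\big(2k+1+\binom k2\big)\ge N$. Again both are impossible.

Thus $V_i$ is a spin module and $\lev T_i\in\{0,1/2\}$. Hence
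\[
c_1(E_i)=\frac s2\binom{k-1}{\lfloor k/2\rfloor-1}\le m+k-2 .
\]
This fails for $k\ge6$. For $k=4$ it gives $s\le4$. Then $T_i=\wedge^2\C^4\otimes\C^s$ has level $0$ and carries a Gram determinant, which is excluded.

For $k=2$ it gives $m\le10$, and $T_i=\C^2\otimes\C^s$ has level $0$. There is an invariant if $\C^s$ is self-dual, and a quartic one if $m=10$ \cite{SK}. Only $m=6$ remains. There two such summands would give a determinant, so $\delta(E)\le4$, contradicting \eqref{delta}.

For $k=3,5$ we have $\delta(E_i)=c_1(E_i)$. So \eqref{delta} gives $km+k-8\le m+k-2$. This forces $k=m=3$ and $E=\cS^{\oplus4}$, which is (ox6).

Finally, suppose that all levels of $E$ are $\ge2$. Then \eqref{delta} forces $(k,m)=(2,3)$, with all levels equal to $2$. So $E$ is $\cO(1)^{\oplus3}$, $\Sym^2\cU^\vee$ or $\Sym^2\cS$. These give (b8), (b9) and (ox5).
\end{proof}

\begin{lemma}\label{symp}
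Let $X=\SGr(k,n)$ with $k,m\ge2$. Then $\cU^\vee$ is a summand of $E$ at most once, and all other summands have levels $\ge2$.
\end{lemma}
\begin{proof}
If $V_i=\C^n$, then $E_i=\cU^\vee$ and $T_i=\cR$. Two copies of $\cR$ would carry an invariant. If $V_i=\wedge^2_0\C^n$, then $\lev T_i>0$ by Proposition~\ref{inv}, so $E_i=\wedge^2\cU^\vee$.

Let $V_i$ be another module, and suppose that $E_i$ has a level $\le1$. Then the small side $A$ has $A_1\ne0$ and $A_2\neq0$, with $\rk A<2N$ and $c_1(A)\le m+k$. By the action of $-1\in\mathrm{Sp}_n$, either in all odd levels or in all even levels the inner factors contain the weight $e_1$. Such factors have dimension $\ge m$.

\emph{Odd levels.} If the top level is $2$, the top piece is not $\wedge^2\cU^\vee$, so its rank is at least $\binom{k+1}2$. Otherwise $A_3$ has rank and $c_1$ at least $2$. In both cases the levels $\ge2$ contribute at least $k+1$ to the rank and to $c_1$. Since $c_1(A_1)\ge m$, we must have $A_{-1}\ne0$.

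The weight $-\varepsilon_1+e_1$ then forces the weight $\varepsilon_2-\varepsilon_1$. Hence $\rk A\ge2km+(k^2-1)+(k+1)=2N$, a contradiction.

\emph{Even levels.} If $A_{-2}\ne0$, the weight $-\varepsilon_1-\varepsilon_2+e_1$ forces $\varepsilon_1-\varepsilon_2+e_1$. Then $\rk A\ge k(k-1)m+(k^2-1)m+2k\ge2N$. So $A_{-2}=0$.

A general element of $\g_{-2}$ lies in an $\mathfrak{sl}_2$-triple with the grading element, so it maps $A_1$ onto $A_{-1}$. Therefore
\[
m+k\ge c_1(A)\ge(k-1)m+c_1(A_{\ge3}).
\]
If $k\ge3$, the top level is $\ge3$. This forces $(k,m)=(3,2)$ and $\rk A_{-1}=\rk A_1$. Then $\rk A\ge1+6+3+2+3=15$ and $D\ge48$. This contradicts \eqref{ineq}, because $15\cdot33/48>10$.

If $k=2$, then $A_3=0$ and the top piece has rank $\le m+2$, so it is $\cR(1)$. Thus $V_i=\wedge^3_0\C^n$ and $D=m(m+4)(m+5)/6$. The level $1$ of $V_i$ is $\cU^\vee\oplus(\cU^\vee\otimes\wedge^2_0\cR)$, and $\rk A_1-\rk A_{-1}\le4$. If the second piece occurred in $A$, we would have $m\ge4$ and $\rk A\ge2m^2-8\ge2N$. So $A_1=\cU^\vee$ and $c_1(A)\le m+1$.

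If $A_0\ne0$, then $\rk A\ge2m+2$, and \eqref{ineq} gives $D\le4(m+1)(m+3)/3$. This is false for $m\ge4$. For $m=2$, the level $0$ of $V_i$ is irreducible of rank $6$, so $\rk A>D/2$. Hence the pieces of $A$ are $\cR(1)$ and $\cU^\vee$. Then $A=E_i$, contradicting \eqref{normal}.
\end{proof}

\begin{lemma}
If $X=\SGr(k,n)$ with $k,m\ge2$, then $Y$ is in Table~\ref{list}.
\end{lemma}
\begin{proof}
Let $E'$ be the sum of the summands other than $\cU^\vee$. By Lemma~\ref{symp} and \eqref{delta}, $0\le-\delta(E')\le8-km$. Moreover $\cU^\vee$ occurs unless $(k,m)=(2,2)$.

For $(4,2)$, the bundle $E'$ lies in level $2$ and has $c_1=5$. So $E'=\Sym^2\cU^\vee$. Then $Y\subset\OGr(4,9)$, and its index is even.

For $(2,4)$, again $E'$ lies in level $2$ and has $c_1=5$. It is $\cO(1)^{\oplus5}$, $\Sym^2\cU^\vee\oplus\cO(1)^{\oplus2}$, $\cR(1)\oplus\cO(1)$ or $(\wedge^2_0\cR)(1)$. These give (b7), (b8), (b11) and (sb4).

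For $(3,2)$, we have $c_1(E')=4$, and the only possible pieces above level $2$ are $\cO(1)$ and $\cR(1)$. A reducible summand would have $c_1\ge5$ or violate \eqref{normal}. The bundles $\Sym^2\cU^\vee$ and $(\wedge^2\cU^\vee)^{\oplus2}$ are excluded as on $\Gr(3,7)$. There remain $\wedge^2\cU^\vee\oplus\cO(1)^{\oplus2}$ and $\wedge^2\cU^\vee\oplus\cR(1)$, which give (c6) and (c5).

For $(2,2)$, we have $c_1(E)=4$, while a reducible summand would have $c_1\ge5$. If $\cU^\vee$ or $\cR(1)$ occurs, $Y$ is a divisor in a hyperplane section of $\Gr(2,5)$ or in $G_2/P_2$. The bundle $\Sym^2\cU^\vee\oplus\cO(1)$ defines a threefold. Otherwise $E$ is ample of rank $3$, and we get (b5) or (b6).
\end{proof}

\section{The classification in exceptional types}\label{exc}
We show that a minimal model with $N\ge6$ is never exceptional. Both $G_2$-Grassmannians have dimension $5$, so only the varieties of Table~\ref{data} remain. Call $V_i$ \emph{basic} if it is the adjoint module or has dimension $26$, $27$ or $56$.

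The coset of the weights of $V_i$ modulo the root lattice, together with the level, determines how the centre of $L'$ acts on a piece. The rank of the piece is at least that of the minuscule (or trivial) $L'$-module with this central character. In type $E$ and the zero coset, this bound is $\dim\g_j$ for every $j>0$ with $\g_j\ne0$. The last column of Table~\ref{data} gives the bounds for $F_4$ and for the nonzero cosets. Two different cosets are separated by a semicolon.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllll}\toprule
$X$&$\dim\g_1,\dim\g_2,\dots$&$\iota$&$q$&level\,:\,minimal rank\\\midrule
$E_6/P_1$&16&12&4/3&$\frac13{:}16$;\quad $\frac23{:}10,\ \frac53{:}16$\\
$E_6/P_2$&20, 1&11&2&$1{:}6,\ 2{:}15$\\
$E_6/P_3$&20, 5&9&10/3&$[-\frac13{:}10],\ \frac23{:}10,\ \frac53{:}2,\ \frac83{:}10$;\quad $\frac13{:}10,\ \frac43{:}5,\ \frac73{:}20$\\
$E_6/P_4$&18, 9, 2&7&6&$1{:}6,\ 2{:}3,\ 3{:}18,\ 4{:}3$\\
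$E_7/P_1$&32, 1&17&2&$1{:}12,\ 2{:}32$\\
$E_7/P_2$&35, 7&14&7/2&$\frac12{:}21,\ \frac32{:}7,\ \frac52{:}35$\\
$E_7/P_3$&30, 15, 2&11&6&$1{:}12,\ 2{:}6,\ 3{:}40$\\
$E_7/P_4$&24, 18, 8, 3&8&12&$1{:}12,\ 2{:}6,\ 3{:}4,\ 4{:}36$\\
$E_7/P_5$&30, 15, 5&10&15/2&$\frac12{:}15,\ \frac32{:}10,\ \frac52{:}3,\ \frac72{:}30$\\
$E_7/P_6$&32, 10&13&4&$[0{:}20],\ 1{:}16,\ 2{:}2,\ 3{:}16$\\
$E_7/P_7$&27&18&3/2&$\frac12{:}27$\\
$E_8/P_1$&64, 14&23&4\\
$E_8/P_2$&56, 28, 8&17&8\\
$E_8/P_3$&42, 35, 14, 7&13&14\\
$E_8/P_4$&30, 30, 20, 15, 6, 5&9&30\\
$E_8/P_5$&40, 30, 20, 10, 4&11&20\\
$E_8/P_6$&48, 30, 16, 3&14&12\\
$E_8/P_7$&54, 27, 2&19&6\\
$E_8/P_8$&56, 1&29&2\\
$F_4/P_1$&14, 1&8&2\\
$F_4/P_2$&12, 6, 2&5&6&$[-1{:}6],\ 1{:}6,\ 2{:}3,\ 3{:}2,\ 4{:}3$\\
$F_4/P_3$&6, 9, 2, 3&7&6&$[1{:}6],\ 2{:}3,\ 3{:}2,\ 4{:}3,\ 5{:}6$\\
$F_4/P_4$&8, 7&11&2&$1{:}8,\ 2{:}1,\ 3{:}8$\\\bottomrule
\end{tabular}
\medskip
\caption{Exceptional Grassmannians.}\label{data}
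\end{table}

\begin{lemma}\label{large}
If $V_i$ is not basic, all levels of $E_i$ exceed $1$. They exceed $2$ on $F_4/P_3$, and they exceed $5$ on $E_8/P_3$, $E_8/P_4$ and $E_8/P_5$. In particular $\lev T_i>0$.
\end{lemma}
\begin{proof}
In types $E_6,E_7,E_8,F_4$ we have $D\ge351,912,3875,273$ respectively. So $D>N\iota$, and the small side $A$ has rank $<N$. We first prove the bounds for $A$.

In the dominance order, the highest weight is at least $\omega_3$ or $\omega_5$ in the nonzero cosets of $E_6$, and at least $\omega_2$ in that of $E_7$. It is at least $\omega_1$ for $E_8$ and $\omega_3$ for $F_4$. So the top level of $A$ is at least the last level listed for its coset. In the zero coset it is at least the top level of $\g$.

In type $E$ and the zero coset, a level $\le1$ would therefore give $\rk A\ge\sum_{j>0}\dim\g_j=N$. In the cases listed in the last column, a level $\le1$ (or $\le2$ on $F_4/P_3$) forces all the unbracketed levels. Either their ranks add up to at least $N$, or their first Chern classes add up to at least $\iota$. In the latter case $A$ must have a negative level. Then the bracketed level also occurs, and $\rk A\ge N$.

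On $F_4/P_1$, a piece of level $1$ has rank $6$ or $\ge14$. If its rank is $6$, then $\rk A_2\ge14$. Either way $\rk A\ge N$.

On $E_8/P_3$, $E_8/P_4$, $E_8/P_5$, the top level is at least $7,10,8$. A piece of level $5,7,6$ has rank at least $70,60,60$, so its $c_1$ exceeds $\iota$. This proves the bounds for $A$.

Suppose that $A=K_i^\vee$. Then $T_i$ has a negative level $-b$, and $X$ is one of the six varieties of Lemma~\ref{negative}. Apply Proposition~\ref{flag} to a piece of $T_i$. It gives
\begin{equation}\label{db}
\begin{array}{c|cccccc}
X&E_6/P_3&E_7/P_3&E_8/P_3&E_7/P_5&E_8/P_5&F_4/P_3\\\hline
db&2/3&2&2\text{ or }6&3/2&4&2
\end{array}
\end{equation}
In type $E$ the nodes concerned are not end nodes of $L'$, so $d\ge2$. This contradicts the bounds just proved. Hence $A=E_i$.
\end{proof}

\begin{lemma}\label{five}
Exactly one $T_i$, say $T_1$, has negative level, and it is one of the following. Here $W_1=G\cdot K_1$.
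\[
\begin{array}{c|cccccc}
X&\dim V_1&\lev T_1&T_1&\rk K_1&c_1(E_1)&\dim W_1\le\\\hline
E_6/P_3&27&-1/3&\C^2\otimes\C^5&15&3&26\\
E_7/P_3&56&-1&\C^2\otimes\C^6&18&4&45\\
E_8/P_3&248&-3&\C^2\otimes\C^7&21&5&92\\
E_7/P_5&56&-1/2&\C^3\otimes\C^5&28&4&55\\
F_4/P_3&26&-2&\C^3&5&2&16
\end{array}
\]
All other $T_i$ have positive level.
\end{lemma}
\begin{proof}
No $T_i$ has level $0$. Indeed, in $\g$ and in $\C^{26}$ every piece of level $0$ has a zero weight. In $\C^{56}$ the level $0$ is irreducible and contains a sum of two opposite weight vectors, whose orbit is closed. In $\C^{27}$ it is $\wedge^2\C^6$ or $\C^3\otimes\C^3$. Proposition~\ref{inv} excludes all of these. The nonzero levels of basic modules are irreducible.

Suppose that all $T_i$ have positive level. Then all levels of $E$ exceed $1$. By \eqref{num}, the mean level $qc_1/\rk$ of some summand is at most $\theta=q(\iota-1)/(N-4)$. Levels lie in $\frac13\mathbb Z$, $\frac12\mathbb Z$ or $\mathbb Z$, according to the denominator of $q$. By Table~\ref{data}, $\theta$ is smaller than the first level above $1$, except on $E_8/P_4$, $E_8/P_5$ and $F_4/P_3$.

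On these three, $\theta=40/17,\ 2,\ 9/4$. Lemma~\ref{large} excludes the non-basic modules. The adjoint quotients have mean level at least $240/76,\ 180/64,\ 36/14$, and the quotients of $\C^{26}$ have mean level at least $12/5$. This is a contradiction.

So some $T_i$ has a negative level $-b$, and $V_i$ is basic. Besides the five cases stated, \eqref{db} allows only the following.
\begin{itemize}
\item $T_i=\g_{-1}$. Then $c_1(E_i)=\iota$.
\item $T_i=\g_{-2}$ on $E_8/P_3$, $E_8/P_5$ or $F_4/P_3$. These modules are $\wedge^3\C^7$, $\C^5\otimes\wedge^2\C^4$ and $\C^3\otimes\Sym^2\C^2$, and all have invariants.
\item $V_i=\C^{26}$ and $b=1$ on $F_4/P_3$. The level $0$ of $V_i$ contains a trivial line. Adding it to $K_i$, by Lemma~\ref{deform}(d), contradicts Proposition~\ref{inv}.
\end{itemize}

Suppose that there are two such summands, and apply Proposition~\ref{flag} to $T_1\oplus T_1$. On $E_r/P_3$, the span of four vectors is a linear flag with $d=4$. On $F_4/P_3$, the span of two vectors is one with $d=2$. On $E_7/P_5$, Kempf's flag is invariant under the group $\mathrm{SL}_2$ acting on the two copies, so its degrees $d_i$ are even. In each case $db$ is not a value in \eqref{db}.

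It remains to bound $\dim W_1$. On $E_6/P_3$ and $E_7/P_5$, it lies in the invariant cubic or quartic hypersurface. In the other cases $K_1$ has two levels, and $\g_{-1}a$ is the whole lower one for general $a\in T_1$. So a general vector of $K_1$ is conjugate to such an $a$. For $E_7$ and $E_8$, the vector $a$ is a sum of two weight vectors whose weights differ by a sum of two orthogonal roots. Its orbit has dimension $45$ or $92$ (the nilpotent orbit $2A_1$). For $F_4$, it lies in the $16$-dimensional cone over $F_4/P_4$.
\end{proof}

\begin{lemma}\label{last}
We have $X=F_4/P_3$, and $\g/\g_{\le3}$ is a summand of $E$.
\end{lemma}
\begin{proof}
Write $E=E_1\oplus E'$. In the five cases, $c_1(E')=5,6,7,5,4$, and
\[
\rk E'\ge N-4-e(E_1)\ge10,\ 16,\ 23,\ 19,\ 5 .
\]
So $E'$ has a summand $E_2$ of mean level at most $5/3,\ 9/4,\ 98/23,\ 75/38,\ 24/5$ respectively.

We claim that $V_2$ is basic. Otherwise, for $F_4$ or a nonzero coset, $E_2$ contains the last level listed in Table~\ref{data}. That level alone has $c_1>c_1(E')$. For the zero coset in type $E$, Lemma~\ref{large} leaves only $E_7/P_3$. There the levels $2$ and $3$ already give $c_1\ge6$, and equality for $E_2$ would force $V_2=\g$.

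We now give an invariant of level $0$ on $T_1\oplus T_2$ in every case but one. Write $(a,b)$ for a vector of this sum. If $T_2=T_1^\vee$, take the pairing. This covers the only possibility on $E_7/P_5$. On each $E_r/P_3$ there is one more possibility with $c_1(E_2)\le c_1(E')$. Let $\alpha\in\wedge^2\C^{r-1}$ be the bivector defined by $a$.
\begin{itemize}
\item On $E_6/P_3$, $T_2$ has rank $10$ and level $2/3$. Take $\langle\alpha,b\rangle$.
\item On $E_7/P_3$, $T_2=\g_1$ consists of pencils $b(x)$ of bivectors. Take the discriminant of the binary quadratic form $\langle\alpha,b(x)\wedge b(x)\rangle$.
\item On $E_8/P_3$, $T_2=\g_2$ consists of trivectors in seven variables. A general $b$ defines a nondegenerate quadratic form, which is cubic in $b$. Take its Gram determinant on $\alpha$.
\end{itemize}
In each case the product has level $0$ and weights in the root lattice. So the centre of $L'$ acts trivially on it, and the modules being paired are indeed of dual types.

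On $F_4/P_3$, the other modules $T_2$ of level $1$ or $2$ are $T_1\otimes\C^2$ and $T_1^\vee\otimes\Sym^2\C^2$, as $L'$-modules. Take $\det(a,b_1,b_2)$ and the discriminant of $\langle a,b\rangle$. By Proposition~\ref{inv}, only $T_2=\g_3$ on $F_4/P_3$ remains.
\end{proof}

\begin{lemma}
The case of Lemma~\ref{last} does not occur.
\end{lemma}
\begin{proof}
Let $v_1\in\C^{26}$ and $v_2\in\g$ be the components of $v$ for these two summands. We may assume that $v_1$ is a weight vector. Choose standard coordinates for $F_4$ in which its weight is $-\varepsilon_1$ and the level is the scalar product with $(2,2,2,0)$. Let $P'$ be the parabolic stabilizing $\C v_1$; its Levi factor has type $B_3$. The orbit $P'\cdot o$ has dimension $9$, so it is open in $Z(v_1)$.

The unipotent radical of $P'$ gives a fibration $\pi:P'\cdot o\to\OGr(2,7)$. It is induced by the linear projection from the span of $P'\cdot o$ to its irreducible quotient $\wedge^2\C^7$. The fibres are surfaces covered by lines, since the fibre through $o$ is tangent to the short roots $\frac12(-1,1,1,\pm1)$, of level $1$.

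Here $\C^7$ is the quotient of $\g$ with weights $\varepsilon_1$ and $\varepsilon_1\pm\varepsilon_j$. At a point $y$ of the orbit, $K_2$ maps onto $\pi(y)^\perp\subset\C^7$. So the image $w$ of $v_2$ is not isotropic, and $\pi$ maps an open subset of $Y$ to
\[
\OGr(2,w^\perp)=\mathrm{Fl}(1,3;4)\subset\PP^3\times\PP^3 .
\]
In the Segre embedding this map is given by a subsystem of $|-K_Y|$. As $-K_Y$ generates $\mathrm{Pic}(Y)$, one of the two maps to $\PP^3$ is constant. Then $\dim\pi(Y)\le2$, so $Y$ is covered by fibres of $\pi$, and hence by lines. This is impossible, because a free rational curve has anticanonical degree at least $2$.
\end{proof}

\section{Ambient spaces of any Picard rank}\label{end}
\begin{proof}[Proof of Theorem~\ref{main}]
The global sections of $E$ generate a homogeneous subbundle with the same zero loci. So we may assume $E=V/K$ with $V=H^0(E)$. Up to translation, $Y$ is the variety defined by this model. By Lemma~\ref{fibre}, it has a model in Picard rank $1$. Sections~\ref{class} and~\ref{exc} show that the fourfold of a minimal model belongs to a family in Table~\ref{list}. If $X$ itself has Picard rank $1$, then \eqref{A} follows from adjunction.

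For the last assertion, take $X=\PP^4\times\PP^4\times\PP^5$. Let $\cQ$ be the quotient bundle of the second factor, and put
\[
E=\cQ(4,0,0)\oplus\cQ(0,0,1)\oplus\cO(0,0,2).
\]
The first summand cuts out the graph of a morphism $f:\PP^4\to\PP^4$ given by five general quartics. The other two cut out the graph of a general projection $Q^4\to\PP^4$, which is a double cover branched along a quadric. The zero locus is the pull-back of this cover by $f$. It is a smooth double cover of $\PP^4$ branched along an octic, hence a prime Fano fourfold of index $1$ and volume $2$. No entry of Table~\ref{list} has this volume.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}\toprule
&$X$&$E$&$(-K_Y)^4$\\\midrule
\multicolumn{4}{l}{\textbf{Complete intersections in projective space}}\\
&\multicolumn{2}{l}{degrees $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$, $(2,2,2,2)$}&5, 8, 9, 12, 16\\\midrule
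\multicolumn{4}{l}{\textbf{K\"uchle's fourfolds}}\\
(b1)&$\Gr(2,5)$&$\cO(1)\oplus\cO(3)$&15\\
(b2)&$\Gr(2,5)$&$\cO(2)^{\oplus2}$&20\\
(b3)&$\Gr(2,6)$&$\cQ(1)$&42\\
(b5)&$\Gr(2,6)$&$\cU^\vee(1)\oplus\cO(1)^{\oplus2}$&33\\
(b6)&$\Gr(2,6)$&$\cO(1)^{\oplus3}\oplus\cO(2)$&28\\
(b7)&$\Gr(2,7)$&$\cO(1)^{\oplus6}$&42\\
(b8)&$\Gr(2,7)$&$\Sym^2\cU^\vee\oplus\cO(1)^{\oplus3}$&56\\
(b10)&$\Gr(2,7)$&$\wedge^4\cQ\oplus\cO(2)$&36\\
(b11)&$\Gr(2,8)$&$\wedge^5\cQ\oplus\cO(1)^{\oplus2}$&57\\
(c1)&$\Gr(3,6)$&$\cO(1)^{\oplus5}$&42\\
(c2)&$\Gr(3,6)$&$\wedge^2\cU^\vee\oplus\cO(1)\oplus\cO(2)$&32\\
(c3)&$\Gr(3,7)$&$(\wedge^3\cQ)^{\oplus2}$&72\\
(c5)&$\Gr(3,7)$&$\wedge^2\cU^\vee\oplus\wedge^3\cQ\oplus\cO(1)$&66\\
(c6)&$\Gr(3,7)$&$(\wedge^2\cU^\vee)^{\oplus2}\oplus\cO(1)^{\oplus2}$&61\\\midrule
\multicolumn{4}{l}{\textbf{Frassineti's fourfolds}}\\
(oz4)&$\OGr(5,10)_+$&$\cO(1)^{\oplus5}\oplus\cO(2)$&24\\
(ox5)&$\OGr(2,7)$&$\Sym^2\cS$&72\\
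(sb4)&$\SGr(2,8)$&$\cU^\vee\oplus(\wedge^2_0\cR)(1)$&72\\
(ox6)&$\OGr(3,9)$&$\cS^{\oplus4}$&116\\\bottomrule
\end{tabular}
\medskip
\caption{The fourfolds of Theorem~\ref{main}, labelled as in \cite{Kuc,Fr}.}\label{list}
\end{table}

\end{document}
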